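\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ou}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Af}{\mathbb{A}_f^p}
\newcommand{\vp}{\varphi}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\dcl}[1]{\overline{#1}^{\,\delta}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ig}{Ig}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

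\title{Delta Closures of Isogeny Classes on Shimura Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Isogeny classes and CM loci are Zariski dense in a Shimura variety, but they
satisfy arithmetic differential equations. Buium posed the problem of studying
the $\delta$-modular forms that vanish on these sets. We determine the common
zeros of those forms for Shimura varieties of Hodge type with $\mathbb{Q}$-simple
adjoint group, at every odd prime of hyperspecial level. This includes all
Siegel modular varieties, and there is no restriction on the Newton polygon.

A $W(\overline{\mathbb{F}}_p)$-point lies in the $\delta$-closure of an isogeny
class if and only if its filtered crystal with tensors is a $p$-adic limit of
those of the class. The $\delta$-closure of a prime-to-$p$ Hecke orbit is the
set of points with the same $p$-divisible group and tensors. This is a mixed
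characteristic form of the Hecke orbit conjecture of Chai and Oort. The
$\delta$-closure of the special points is a finite union of such sets.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be an odd prime, $k=\overline{\mathbb{F}}_p$ and $R=W(k)$. Write $\phi$
for the Frobenius of $R$ and $\delta a=(\phi(a)-a^p)/p$. To a smooth affine
$R$-scheme $U$, Buium \cite{Bu95} attaches $p$-adic formal schemes $J^nU$, its
arithmetic jet spaces. The elements of
$$
\Ou^\infty(U)=\bigcup_n \Ou^n(U),\qquad \Ou^n(U):=\Ou(J^nU),
$$
are called {\it $\delta$-functions}. They are the maps $U(R)\to R$ given by
restricted power series in the coordinates of a point and finitely many of
their iterates under $\delta$. On an affine open subset of a modular variety
where the Hodge bundle has been trivialized, a $\delta$-modular form is just a
$\delta$-function.

Let $S$ be a smooth $R$-scheme and $\Sigma\subset S(R)$. The
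{\it $\delta$-closure} $\dcl{\Sigma}$ is the set of $y\in S(R)$ with the
following property: for every affine open $U$ with $y\in U(R)$, each
$f\in\Ou^\infty(U)$ that vanishes on $\Sigma\cap U(R)$ vanishes at $y$.

A Zariski dense set can have a small $\delta$-closure. On a modular curve, the
form $f^1$ of \cite{Bu00} cuts out the canonical lifts, and suitable quotients
of isogeny covariant forms are constant on prime-to-$p$ isogeny classes
\cite{Bu00,Bu05}. Barcau and Buium \cite{BB} constructed isogeny covariant
forms on Siegel varieties. Buium and Poonen \cite{BP} used equations of this
kind to prove finiteness theorems for canonical lifts and for partial isogeny
classes. In \cite[Problem 3.2]{Bu13}, Buium asks for a study of the
$\delta$-modular forms that vanish on arithmetically interesting Zariski dense
subsets of Shimura varieties, ``such as CM loci or individual non-CM isogeny
classes''. We determine the common zero locus of these forms for both of his
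examples. The works above supply equations for such sets. To our knowledge,
the closures themselves were not known beyond the case of canonical lifts.

Let $(G,X)$ be a Shimura datum of Hodge type such that $G^{\mathrm{ad}}$ is
$\Q$-simple. Fix a level that is hyperspecial at $p$ and sufficiently small
away from $p$. Let $S$ be the base change to $R$ of the integral canonical
model at a place above $p$. It carries an abelian scheme $A$, of relative
dimension $g$ say. For $x\in S(R)$ put
$$
M_x=H^1_{\mathrm{dR}}(A_x/R),
$$
endowed with its crystalline Frobenius $\vp$, its Hodge filtration $L_x$ and
the tensors that define $G$. We write $M_x\equiv M_y \bmod p^m$ if these
structures, including the divided Frobenius $\vp/p$ on the Hodge filtration,
are isomorphic modulo $p^m$ (see Section \ref{pre}). On a Siegel variety this
says that the group schemes $A_x[p^m]$ and $A_y[p^m]$ over $R$ are isomorphic,
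compatibly with the Weil pairings up to a scalar. Let $\cH(x)\subset S(R)$
denote the prime-to-$p$ Hecke orbit of $x$.

\begin{theorem}\label{main}
Let $\Sigma\subset S(R)$ be a union of prime-to-$p$ Hecke orbits. Assume that
the $p$-divisible groups $A_x[p^\infty]$, $x\in\Sigma$, lie in finitely many
isogeny classes over $R$. Then $y\in S(R)$ belongs to $\dcl{\Sigma}$ if and
only if for every $m\geq1$ there is an $x\in\Sigma$ with
$$
M_x\equiv M_y \bmod p^m .
$$
\end{theorem}

The theorem applies to a full isogeny class, with isogenies of degree divisible
by $p$ allowed. For a single Hecke orbit the answer is simpler. Define the
{\it leaf} through $x$ by
$$
\cC(x)=\{y\in S(R)\mid M_y\simeq M_x\}.
$$
Thus $y\in\cC(x)$ if and only if $A_y[p^\infty]$ and $A_x[p^\infty]$ are
isomorphic over $R$, compatibly with the tensors.

\begin{theorem}\label{orbit}
For every $x\in S(R)$ we have $\dcl{\cH(x)}=\cC(x)$.
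\end{theorem}

\begin{theorem}\label{special}
There are finitely many special points $x_1,\dots,x_r\in S(R)$ such that the
$\delta$-closure of the set of all special points of $S(R)$ is
$\cC(x_1)\cup\dots\cup\cC(x_r)$.
\end{theorem}

As an example, let $S$ be a modular curve. A point $x$ with ordinary reduction
has a Serre--Tate parameter $q(x)\in1+pR$, whose logarithm is well defined up
to $\Z_p^\times$.

\begin{corollary}\label{curve}
Let $S$ be a modular curve and let $x\in S(R)$ have ordinary reduction.
\begin{enumerate}
\item The $\delta$-closure of $\cH(x)$ consists of the ordinary points $y$ with
$\log q(y)\in\Z_p^\times\log q(x)$.
\item The $\delta$-closure of the full isogeny class of $x$ in $S(R)$ consists
of the ordinary points $y$ with $\log q(y)\in\Q_p\log q(x)$. In particular it
contains every canonical lift.
\end{enumerate}
\end{corollary}

Theorem \ref{orbit} also has a version at finite level. The special fiber
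$J^mS_k$ of the $m$-th jet space is a smooth $k$-scheme with
$J^mS_k(k)=S(R/p^{m+1})$.

\begin{theorem}\label{finite}
Let $x\in S(R)$ and $m\geq\lceil g/2\rceil$. Then the image of $\cC(x)$ in
$J^mS_k(k)$ is Zariski closed, and the image of $\cH(x)$ is dense in it.
\end{theorem}

For $m=0$, the density of a Hecke orbit in its central leaf is the Hecke orbit
conjecture of Chai and Oort. They proved it for Siegel varieties, and D'Addezio
and van Hoften \cite{DvH} proved it for Hodge type. We use their theorem,
together with the description of the components of Igusa varieties by Kret and
Shin \cite{KS} (see \cite{CO} for the Siegel case), to show that
$\dcl{\Sigma}$ is at least as large as claimed. A central leaf is in general
not closed in $S_k$. Theorem \ref{finite} says that its boundary disappears on
passing to jet spaces. Closures of Hecke orbits for the finer $p$-adic topology
are studied in \cite{GK,Fu}.

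The main work lies in the opposite inclusion, where we must produce equations
of finite order. As in the crystalline construction of isogeny covariant forms
\cite{Bu00,BB}, the subspaces $L_y,\vp L_y,\vp^2L_y,\dots$ of $M_y[1/p]$ have
$\delta$-functions of $y$ as Pl\"ucker coordinates. On an isogeny class this
configuration of subspaces stays in one $\GL_{2g}$-orbit. We show that a
filtered crystal over $W(\Omega)$, with $\Omega\supset k$ algebraically closed,
descends to $R$ as soon as its configuration lies in the closure of that orbit.
The reason is that limits of a fixed configuration have coordinates of bounded
degree, whereas $\phi$ multiplies degrees modulo $p$ by $p$. That bounded degree
forces descent is a principle familiar from the work of Chatzidakis and
Hrushovski \cite{CH}; our argument is direct. Descent implies that the class of
$M_y$ modulo $p^m$ is locally constant on the scheme of solutions. The remaining
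equations are then obtained by lifting idempotents.

\section{Plan of the paper}

Section \ref{pre} recalls the facts we need on jet spaces, filtered crystals
and Shimura varieties. In Section \ref{conf} we prove the descent theorem for
Hodge configurations. In Section \ref{eqs} we use it to construct the
$\delta$-functions that bound $\dcl{\Sigma}$ from above. Section \ref{igusa}
gives the bound from below by lifting Igusa varieties. The results of the
introduction are deduced in Section \ref{last}.

\section{Notation}

The following symbols keep their meaning in all sections.
\begin{align*}
p &= \text{an odd prime}\\
k,\ R,\ K &= \overline{\mathbb{F}}_p,\ W(k),\ R[1/p]\\
\Omega &= \text{an algebraically closed field containing } k\\
K_\Omega &= W(\Omega)[1/p]\\
W_m &= \text{the Witt vectors of length } m\\
\phi &= \text{the Frobenius lift on Witt vectors or on } \Ou^\infty(U)\\
\mu &= \mathrm{diag}(p\cdot 1_g,\,1_g)\\
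P &= \text{the stabilizer in $\GL_{2g}$ of the span of the first $g$ basis vectors}\\
\Gr &= \text{the Grassmannian of $g$-planes in $K^{2g}$}\\
\bar x &= \text{the reduction in $S(k)$ of } x\in S(R).
\end{align*}

\section{Preliminaries}\label{pre}

\subsection{Arithmetic Jet Spaces}
We refer to \cite{Bu95,Bu05,BPS}. Let $U$ be smooth and affine over $R$. The
rings $\Ou^n(U)$ are Noetherian, $p$-adically complete and flat over $R$, with
smooth reduction. The operators $\phi$ and $\delta$ map $\Ou^n(U)$ to
$\Ou^{n+1}(U)$. If $B$ is a perfect $k$-algebra, a point $y\in U(W(B))$ extends
uniquely to an $R$-algebra map
$$
\Ou^\infty(U)\to W(B),\qquad f\mapsto f(y),
$$
commuting with $\delta$. Reduction modulo $p$ gives bijections
\begin{equation}\label{adj}
\begin{aligned}
U(W(B))&=\Hom_k(\Ou^\infty(U)/p,\,B),\\
U(W_{n+1}(B))&=\Hom_k(\Ou^n(U)/p,\,B).
\end{aligned}
\end{equation}
For $f\in\Ou^n(U)$, the first $m$ Witt coordinates of $f(y)$ are the values at
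$y$ of elements of $\Ou^{n+m-1}(U)/p$. We have $f(y)=0$ if and only if
$\delta^jf(y)\equiv0\bmod p$ for all $j\geq0$. A $\delta$-function is
$p$-adically continuous on $U(R)$ and is determined by its values there.

\subsection{Filtered Crystals}
By a {\it filtered crystal} over $W(\Omega)$ we mean a tuple $M=(M,\vp,L,s)$ of
the following kind. The module $M$ is free of rank $2g$ and $L$ is a direct
summand of rank $g$. A basis of $M$ is {\it adapted} if its first $g$ vectors
span $L$. The map $\vp:M\to M$ is $\phi$-linear, and its matrix in an adapted
basis is
$$
u\mu\quad\text{with } u\in\GL_{2g}(W(\Omega)).
$$
Finally $s$ is a finite family of tensors, of types fixed once and for all, in
modules built from $M$ and $M^\vee$. They are required to be fixed by $\vp$
after inverting $p$. We denote by $N$ the total number of coordinates of $s$.

We use the following facts \cite{La}, \cite[\S9]{FL}, valid since $p>2$. The
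triples $(M,\vp,L)$ are anti-equivalent to $p$-divisible groups of height $2g$
and dimension $g$ over $W(\Omega)$, compatibly with extension of $\Omega$. A
filtered isocrystal with these Hodge numbers comes from such a triple if and
only if it is weakly admissible. The reduction of $(M,L,\vp,\vp/p|_L)$ modulo
$p^m$ classifies the $p^m$-torsion subgroup.

A change of adapted basis by $a\in P(W(\Omega))$ acts by
\begin{equation}\label{action}
a\cdot(u,s)=\big(a\,u\,\phi(a^\mu)^{-1},\ as\big),\qquad
\begin{pmatrix}a_1&a_2\\0&a_3\end{pmatrix}^{\!\mu}:=
\begin{pmatrix}a_1&pa_2\\0&a_3\end{pmatrix}.
\end{equation}
In Witt coordinates, this formula defines an action of the algebraic $k$-group
$\bP_m=P(W_m)$ on the $k$-variety $\bY_m=\GL_{2g}(W_m)\times W_m^N$. We write
$M\equiv M'\bmod p^m$ if $M$ and $M'$ define the same orbit in $\bY_m$.

\begin{lemma}\label{closed}
Every point of $\bY_m(k)$ has a finite stabilizer and a closed orbit. If two
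filtered crystals over $R$ are congruent modulo $p^m$ for all $m$, then they
are isomorphic.
\end{lemma}

\begin{proof}
We argue as in Lang's theorem. An element $a$ of the stabilizer of $(u,s)$
satisfies $a=u\,\phi(a^\mu)u^{-1}$. As a function of $a$, the left side is a
closed immersion of $\bP_m$ into $\GL_{2g}(W_m)$. The right side has zero
differential, because $\phi$ raises Witt coordinates to the $p$-th power. So the
stabilizer has zero tangent spaces and is finite. All orbits therefore have
dimension $\dim\bP_m$. The boundary of an orbit is a union of orbits of smaller
dimension, so it is empty.

For the last claim, the elements of $\bP_m(k)$ that carry one crystal to the
other form an inverse system of nonempty finite sets. Any element of the limit
is an isomorphism.
\end{proof}

\subsection{Shimura Varieties}
Let $\cG$ be the reductive $\Z_p$-model of $G$ given by the level. Choose a
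symplectic embedding, with a lattice that is self-dual at $p$ for the form
$\psi$, such that $\cG$ is the stabilizer of a finite family of tensors
\cite[\S2.3]{Ki10}. We include $\psi\otimes\psi^{-1}$ in the family; in the
Siegel case we take no other tensor. For sufficiently small level, $S$ is a
closed subscheme of a Siegel moduli scheme $S'$ of level prime to $p$
\cite[Theorem 1.1.1]{Xu}. We assume the level has been so chosen.

The tensors have de Rham realizations over $S$ \cite[Corollary 2.3.9]{Ki10},
which make each $M_x$, $x\in S(R)$, a filtered crystal. By
\cite[Corollary 1.4.3]{Ki10} and \cite[Propositions 1.3.7, 1.3.9]{Ki17} we have:
\begin{enumerate}
\item[(S1)] The tensors on $M_x=H^1_{\mathrm{cris}}(A_{\bar x}/R)$ depend only
on $\bar x$. They correspond to the $p$-adic \'etale tensors under the
crystalline comparison isomorphism.
\item[(S2)] The isomorphism class of $(M_x,L_x,s)$, without Frobenius, is
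independent of $x$. The stabilizer of $s$ is isomorphic to $\cG_R$, and the
stabilizer of $L_x$ in it is a parabolic subgroup.
\end{enumerate}

Let $S_\infty\to S$ be the limit of the finite \'etale covers obtained by
shrinking the level away from $p$. The group $G(\Af)$ acts on $S_\infty$, and
the action lifts to $A[p^\infty]$ with its tensors. The orbit $\cH(x)$ is the
image in $S(R)$ of the $G(\Af)$-orbit of any lift of $x$ to $S_\infty(R)$.

Call an affine open $U\subset S$ {\it small} if $H^1_{\mathrm{dR}}(A/U)$ has a
basis adapted to the Hodge filtration, and fix such a basis. The next lemma is
the construction underlying \cite{Bu00,BB}.

\begin{lemma}\label{matrix}
Let $U$ be small. There are $u\in\GL_{2g}(\Ou^1(U))$ and $s\in\Ou^0(U)^N$ such
that $(u(y),s(y))$ defines a filtered crystal $M_y$ for every
$y\in U(W(\Omega))$. For $\Omega=k$ it is the filtered crystal of $A_y$.
\end{lemma}

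\begin{proof}
Evaluate the Frobenius of the first crystalline cohomology of $A$ on the
divided power thickening $\Ou^1(U)\to\Ou^1(U)/p$. The map
$\phi:\Ou^0(U)\to\Ou^1(U)$ lifts the $p$-th power map. So we obtain a matrix
$b$ over $\Ou^1(U)$ whose value at $y\in U(R)$ is the matrix of $\vp$ on $M_y$.
The ring $\Ou^1(U)/p$ is reduced and of finite type over $k$, and all its
$k$-points come from $U(R)$. Hence the first $g$ columns of $b$ are divisible by
$p$ and $u=b\mu^{-1}$ is invertible, since this holds at every $R$-point. Let
$s$ be the coordinates of the de Rham tensors. Their invariance under $\vp$ is
an identity in $\Ou^1(U)[1/p]$, which holds because it holds at every
$R$-point.
\end{proof}

\section{Hodge Configurations}\label{conf}

Let $M$ be a filtered crystal over $W(\Omega)$. After a choice of basis of
$M[1/p]$, the subspaces
$$
L_i=\vp^i(L[1/p]),\qquad i\geq0,
$$
are points of $\Gr(K_\Omega)$. We call $(L_i)_{i\ge0}$ the {\it Hodge
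configuration} of $M$.

Fix a filtered crystal $M_0$ over $R$, with configuration $(\Lambda_i)$. Let
$O_n\subset\Gr^{n+1}$ be the Zariski closure of the $\GL_{2g}$-orbit of
$(\Lambda_0,\dots,\Lambda_n)$. We say that $M$ is {\it dominated} by $M_0$ if
$$
(L_0,\dots,L_n)\in O_n(K_\Omega)\quad\text{for all } n.
$$
This does not depend on the bases. It holds if $M[1/p]$ and
$M_0\otimes_RK_\Omega$ are isomorphic filtered isocrystals.

\begin{lemma}\label{bounded}
Suppose $M$ is dominated by $M_0$, and fix any basis of $M[1/p]$. Then there is
a finite dimensional $K$-subspace $V\subset K_\Omega$ such that every $L_i$ has
a nonzero Pl\"ucker vector with all coordinates in $V$.
\end{lemma}

\begin{proof}
Let $F$ be the function field of $\GL_{2g}$ over $K$ and
$\gamma\in\GL_{2g}(F)$ the generic matrix. Put $E=\bigwedge^gK^{2g}$ and let
$w_i\in E$ be a Pl\"ucker vector of $\Lambda_i$. For each $i$ choose a
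Pl\"ucker vector $\ell_i$ of $L_i$ and an index $j(i)$ with
$(\ell_i)_{j(i)}=1$. No coordinate of $\gamma w_i$ is zero. Let $F_0\subset F$
be the $K$-algebra generated by the coordinates of all the vectors
$$
w_i'=\gamma w_i/(\gamma w_i)_{j(i)}.
$$
A polynomial relation among these generators, once made multihomogeneous,
vanishes on some $O_n$. By hypothesis there is therefore a $K$-algebra map
$F_0\to K_\Omega$ with $w_i'\mapsto\ell_i$. By Chevalley's extension theorem it
extends to a homomorphism $\pi$ from a valuation ring of $F$ to an algebraic
closure $\overline{K}_\Omega$, with kernel the maximal ideal. The corresponding
valuation $v$ is trivial on $K$.

For $w\in E$ let $v(w)$ be the least valuation of a coordinate of $\gamma w$.
Nonzero vectors with distinct values are linearly independent over $K$. So $v$
takes finitely many values on $E\setminus\{0\}$, say $v(t_1),\dots,v(t_r)$ with
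$t_a\in F^\times$. For each $a$ we have a $K$-linear map
$$
\lambda_a:\{w\in E\mid v(w)\geq v(t_a)\}\longrightarrow
E\otimes_K\overline{K}_\Omega,\qquad w\mapsto\pi(\gamma w/t_a).
$$
The coordinates of the vectors in the images of $\lambda_1,\dots,\lambda_r$ span
a finite dimensional $K$-subspace $V'\subset\overline{K}_\Omega$.

The coordinates of $w_i'$ lie in the valuation ring, so
$v(w_i)=v((\gamma w_i)_{j(i)})$. If this value is $v(t_a)$, then
$\lambda_a(w_i)=c_i\ell_i$ with $c_i\neq0$. Thus $c_i\ell_i$ has coordinates in
$V'$, and in particular $c_i\in V'$.

Finally let $e_1,\dots,e_d$ be the coordinate functionals for a basis of the
$K_\Omega$-span of $V'$, and put $V=\sum_be_b(V')$. For each $i$ some
$e_b(c_i)$ is nonzero, and $e_b(c_i)\ell_i$ has coordinates in $V$.
\end{proof}

\begin{lemma}\label{growth}
Let $V\subset K_\Omega$ be a finite dimensional $K$-subspace and
$z\in K_\Omega$. If $\phi^n(z)$ is a quotient of two elements of $V$ for
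infinitely many $n\geq0$, then $z\in K$.
\end{lemma}

\begin{proof}
Suppose $z\notin K$. Since $K$ is closed in $K_\Omega$ and the valuation is
discrete, there is an $a\in K$ nearest to $z$. Write $z=a+p^jz'$ with $z'$ a
unit of $W(\Omega)$. By the choice of $a$, the residue $\zeta\in\Omega$ of $z'$
is not in $k$, and so is transcendental over $k$. As $\phi^n(a)\in K$, the
hypothesis also holds for $z'$.

Let $\overline V\subset\Omega$ be the image of $V\cap W(\Omega)$. Lifts of
$k$-independent elements are $K$-independent, so $\dim_k\overline V$ is finite.
If $\phi^n(z')=v_1/v_2$ with $v_1,v_2\in V$, we can scale $v_1$ and $v_2$ by one
power of $p$ to make both units. Hence $\zeta^{p^n}$ is a quotient of two
nonzero elements of $\overline V$ for infinitely many $n$.

Choose a valuation $\nu$ of $\Omega$, trivial on $k$, with $\nu(\zeta)\neq0$.
It takes finitely many values on $\overline V\setminus\{0\}$. But the values
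$p^n\nu(\zeta)$ are pairwise distinct, which is a contradiction.
\end{proof}

\begin{theorem}\label{descent}
If $M$ is dominated by $M_0$, then $M\simeq M_1\otimes_RW(\Omega)$ for some
filtered crystal $M_1$ over $R$.
\end{theorem}

\begin{proof}
By the Dieudonn\'e--Manin classification, $M[1/p]$ has a basis in which $\vp$
has a matrix over $\Q_p$ and some power $\vp^f$, $f\geq 1$, multiplies each basis
vector by a power of $p$. Let $D$ be the $K$-span of this basis. We descend in
turn the filtration, the lattice and the tensors.

Let $z$ be a quotient of two Pl\"ucker coordinates of $L_0$ in this basis. The
same quotient for $L_{fi}$ is $\phi^{fi}(z)$ times a power of $p$. By Lemmas
\ref{bounded} and \ref{growth} we get $z\in K$. So $L_0$ comes from a subspace
of $D$.

The filtered isocrystal $D$ is weakly admissible, because its base change to
$K_\Omega$ is. Hence it comes from a $p$-divisible group $Y$ over $R$. The
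$p$-divisible group of $M$ is isogenous to $Y_{W(\Omega)}$, so it is the
quotient by a finite flat subgroup $Q\subset Y[p^c]_{W(\Omega)}$ for some $c$.
Every finite extension of $K$ is totally ramified, so $K$ is algebraically
closed in $K_\Omega$. The generic fiber of $Q$ therefore descends to a subgroup
of the finite \'etale $K$-group $Y[p^c]_K$. Let $Q_1$ be the schematic closure
of that subgroup over $R$. Schematic closure commutes with the flat base change
$R\to W(\Omega)$, so $Q=(Q_1)_{W(\Omega)}$. Thus $Y/Q_1$ gives a lattice
$M_1\subset D$ with $M=M_1\otimes_RW(\Omega)$.

Each coordinate $c'$ of $s$ in our basis satisfies $c'=p^j\phi^f(c')$ for some
$j\in\Z$. So either $c'=0$, or $j=0$ and $c'\in\Q_{p^f}\subset K$. The tensors
are thus defined over $K$. They are integral for $M$, hence for $M_1$.
\end{proof}

\section{Delta Equations for Isogeny Classes}\label{eqs}

Fix a small open $U\subset S$ and a filtered crystal $M_0$ over $R$. With $u$
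as in Lemma \ref{matrix}, put $b=u\mu$ and
$$
b_i=b\,\phi(b)\cdots\phi^{i-1}(b),\qquad b_0=1.
$$
Let $\omega_i$ be the wedge of the first $g$ columns of $b_i$. Its coordinates
are $\delta$-functions. For $y\in U(W(\Omega))$, the value $\omega_i(y)$ is a
nonzero Pl\"ucker vector of the $i$-th member of the Hodge configuration of
$M_y$.

Let $\fa\subset\Ou^\infty(U)$ be the ideal generated by all
\begin{equation}\label{equations}
\delta^j\big(F(\omega_0,\dots,\omega_n)\big),\qquad j,n\geq0,
\end{equation}
where $F$ runs over the multihomogeneous polynomials over $R$ that vanish on
$O_n$. Put
$$
T=\Spec\big(\Ou^\infty(U)/(p,\fa)\big).
$$
By \eqref{adj}, $T(\Omega)$ is the set of $y\in U(W(\Omega))$ such that $M_y$ is
dominated by $M_0$. At such a point every element of $\fa$ takes the value $0$
in $W(\Omega)$.

The equations \eqref{equations} alone do not suffice. For $g=1$ a canonical
lift has a constant configuration, so it is dominated by every $M_0$, including
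the supersingular ones. The next result provides the missing equations.

\begin{proposition}\label{idem}
Let $y\in T(k)\subset U(R)$ and $m\geq1$. There is an $e\in\Ou^\infty(U)$ such
that for all $x\in T(k)$ we have
$$
e(x)=\begin{cases}1&\text{if } M_x\equiv M_y\bmod p^m,\\
0&\text{otherwise.}\end{cases}
$$
\end{proposition}

\begin{proof}
The Witt coordinates of $(u,s)$ define a morphism $\theta:T\to\bY_m$. Consider
the sets $\theta^{-1}(\bP_m\cdot\xi)$ for the various orbits of points
$\xi\in\bY_m(k)$. They are pairwise disjoint. By Lemma \ref{closed}, each is
closed and defined by finitely many equations, hence constructible.

Every point of $T$ is the image of an $\Omega$-point for some $\Omega$. So by
Theorem \ref{descent} these sets cover $T$. An affine scheme is quasi-compact
in its constructible topology. Hence only finitely many of the sets are
nonempty, and each of them is open and closed.

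Let $\bar e$ be the idempotent of the one containing $y$. With
$\fa_n=\fa\cap\Ou^n(U)$, the ring of $T$ is the direct limit of the rings
$\Ou^n(U)/(p,\fa_n)$. So $\bar e$ comes from an idempotent at some level $n$.
Since $\Ou^n(U)/\fa_n$ is $p$-adically complete, that idempotent lifts to it.
Let $e\in\Ou^n(U)$ represent the lift. For $x\in T(k)$ we have $e(x)^2=e(x)$ in
$R$. Thus $e(x)$ is $0$ or $1$, according to the value of $\bar e$ at $x$.
\end{proof}

\begin{theorem}\label{upper}
Let $\Sigma\subset S(R)$ be any set whose $p$-divisible groups lie in finitely
many isogeny classes. Let $U$ be small and $y\in U(R)$. Suppose that for some
$m$ no $x\in\Sigma$ satisfies $M_x\equiv M_y\bmod p^m$. Then there is an
$f\in\Ou^\infty(U)$ that vanishes on $\Sigma\cap U(R)$ and has $f(y)\neq0$.
\end{theorem}

\begin{proof}
By taking a product of functions we reduce to a single isogeny class. Let $M_0$
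be the filtered crystal of a point of $\Sigma$. Then
$\Sigma\cap U(R)\subset T(k)$. If $y\notin T(k)$, one of the functions
\eqref{equations} does not vanish at $y$, and we take it for $f$. If
$y\in T(k)$, we take the function $e$ of Proposition \ref{idem}.
\end{proof}

\section{Igusa Varieties and Density}\label{igusa}

\subsection{Hecke Orbits on Igusa Varieties}
Fix $x\in S(R)$ and put $Y=A_x[p^\infty]$. Let $C\subset S_k$ be the central
leaf of $\bar x$, the locus where $A[p^\infty]$ with its tensors is
geometrically isomorphic to $Y_k$. Let $\Ig$ be the perfect Igusa variety of
infinite level. It classifies points of $S_\infty$ in characteristic $p$
together with a tensor-preserving isomorphism between $Y_k$ and $A[p^\infty]$.
The group $G(\Af)$ acts on it. We use the following results.
\begin{enumerate}
\item[(I1)] The leaf $C$ is smooth and is closed in its Newton stratum. The
scheme $\Ig$ is a limit of finite \'etale covers of the perfection of $C$
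\cite[\S1.1]{KS}.
\item[(I2)] A nonempty closed subset of $C$ that is stable under the
prime-to-$p$ Hecke operators equals $C$ \cite[Theorem I]{DvH}.
\item[(I3)] If $\bar x$ is not basic, the space of locally constant
$\overline{\Q}_\ell$-valued functions on $\pi_0(\Ig)$ is a direct sum of
characters of $G(\Af)$, and the trivial character occurs once
\cite[Theorem A and \S1.3]{KS}.
\item[(I4)] If $\bar y\in S(k)$ is basic, the $\Q$-group $I$ of
tensor-preserving self-quasi-isogenies of $A_{\bar y}$ is an inner form of $G$.
Moreover $I(\Q_p)$ is the full group of tensor-preserving self-quasi-isogenies
of $A_{\bar y}[p^\infty]$ \cite[\S2.3]{Ki17}, \cite[\S3.3]{HP}.
\end{enumerate}

\begin{lemma}\label{dense}
The $G(\Af)$-orbit of any point of $\Ig(k)$ is Zariski dense in $\Ig$.
\end{lemma}

\begin{proof}
Let $Z$ be the closure of the orbit. The map $\Ig\to C$ is integral, hence
closed. So $Z$ maps onto $C$ by (I2).

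Suppose $\bar x$ is not basic. By (I1) the connected components of $\Ig$ are
irreducible, and their generic points are the points above the generic points
of $C$. So $Z$ contains a component. The map $\Ig\to\pi_0(\Ig)$ is open, since
each component maps onto a component of every finite cover in (I1). Hence the
components contained in $Z$ form a nonempty closed $G(\Af)$-stable subset $Z_0$
of the profinite set $\pi_0(\Ig)$.

If $Z_0$ were a proper subset, the locally constant functions vanishing on it
would form a nonzero subrepresentation. By (I3) it would contain an
eigenfunction. The characteristic function of the support of that eigenfunction
is invariant, nonzero and vanishes on $Z_0$. This contradicts the last part of
(I3).

Suppose $\bar x$ is basic. Then $C$ is finite, so the orbit itself maps onto
$C$. The orbit is stable under the level subgroup away from $p$, so it is
enough to prove density in the quotient of $\Ig$ by that subgroup. The fiber of
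this quotient over $\bar y\in C$ is a torsor under the compact open subgroup
$\Gamma\subset I(\Q_p)$ of automorphisms. An element of $I(\Q)\cap\Gamma$ is a
prime-to-$p$ quasi-isogeny, and it acts on the prime-to-$p$ Tate module through
an element of $G(\Af)$. By the moduli description of $S'\supset S$, it
preserves the intersection of the orbit with the fiber. Finally $I(\Q)$ is
dense in $I(\Q_p)$. Indeed, weak approximation at $p$ holds for a group that is
unramified at $p$, and it is insensitive to inner twists \cite[\S3]{Sa}. So the
orbit is dense in each fiber.
\end{proof}

\subsection{Lifting the Igusa Variety}
We now lift $\Ig$ to Witt vectors, as Caraiani and Scholze do in
\cite[\S4.3]{CS}. Let $\Spec B\subset\Ig$ be an affine open subset. Over $B$ we
have a given isomorphism $A[p^\infty]\simeq Y_k\otimes B$. By the Serre--Tate
theorem \cite{Me}, the group $Y\otimes_RW_n(B)$ determines a lift of $A$ to
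$W_n(B)$. The polarization lifts, because on $p$-divisible groups it is a
$\Z_p^\times$-multiple of that of $Y_k$. The level structure lifts uniquely. We
obtain compatible $R$-morphisms $\Spec W_n(B)\to S'$, and in particular a map
$$
\iota_x:\Ig(k)\to S'(R).
$$
A lift of $x$ to $S_\infty(R)$, together with the identity of $Y_k$, gives a
point $z_0\in\Ig(k)$. By the uniqueness in the Serre--Tate theorem, $\iota_x$
maps the $G(\Af)$-orbit of $z_0$ onto $\cH(x)$.

\begin{proposition}\label{lower}
The morphisms $\Spec W_n(B)\to S'$ factor through $S$, and
$$
\iota_x(\Ig(k))=\cC(x)\subset\dcl{\cH(x)}.
$$
\end{proposition}

\begin{proof}
The ring $B$ is reduced. So by Lemma \ref{dense}, an element of $W(B)$ is zero
if it vanishes at the points of the orbit of $z_0$ that lie in $\Spec B$.
Applying this to local equations of $S$ in $S'$ proves the first claim.

For $z\in\Ig(k)$, the point $\iota_x(z)$ has $p$-divisible group $Y$, and the
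tensors match by (S1). Conversely, let $y\in\cC(x)$. A tensor-preserving
isomorphism $Y\simeq A_y[p^\infty]$ reduces to a point $z\in\Ig(k)$ above
$\bar y$, and $\iota_x(z)=y$. This proves the equality.

Now let $U$ be an affine open with $y=\iota_x(z)\in U(R)$, and let
$f\in\Ou^\infty(U)$ vanish on $\cH(x)\cap U(R)$. Choose $\Spec B$ containing
$z$ and lying above $U_k$. The lifts define a point of $U(W(B))$. The value of
$f$ there is an element of $W(B)$ that specializes to $f(\iota_x(z'))$ at each
$k$-point $z'$. It vanishes on the orbit of $z_0$, so it is zero. Hence
$f(y)=0$.
\end{proof}

\subsection{Approximation by Nearby Leaves}
The successive approximation in the next proof is the one behind the
crystalline boundedness principle \cite{Va}.

\begin{proposition}\label{approx}
For each $y\in S(R)$ there is a $c\geq0$ with the following property. If
$m\geq2c+2$ and $x\in S(R)$ satisfies $M_x\equiv M_y\bmod p^m$, then $\cC(x)$
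contains a point congruent to $y$ modulo $p^{m-c}$.
\end{proposition}

\begin{proof}
Let $H\subset\GL(M_y)$ be the stabilizer of the tensors and $\fh$ its Lie
algebra. Put $\Phi(a)=\vp_ya\vp_y^{-1}$ for $a\in\End(M_y)[1/p]$. This is a ring
automorphism that preserves $H(K)$ and $\fh[1/p]$, and $p\Phi$ preserves
$\End(M_y)$. Since $k$ is algebraically closed, $1-\Phi$ is surjective on the
isocrystal $\fh[1/p]$. By the open mapping theorem there is a $c\geq0$ with
$(1-\Phi)\fh\supset p^c\fh$.

By (S2), the scheme of isomorphisms $(M_x,L_x,s)\to(M_y,L_y,s)$ is smooth over
$R$. So the given congruence lifts to such an isomorphism, which we use to
identify the two triples. Then $\vp_x=\gamma\vp_y$, where $\gamma=u_xu_y^{-1}$
in an adapted basis. We have $\gamma\equiv1\bmod p^m$. Also $\gamma\in H(R)$,
because both Frobenius maps fix the tensors.

Write $\gamma\equiv1+p^m\xi\bmod p^{m+1}$ with $\xi\in\fh$, and choose
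$\eta\in\fh$ with $\eta-\Phi\eta=p^c\xi$. Since $H$ is smooth, there is an
$a\in H(R)$ with $a\equiv1+p^{m-c}\eta\bmod p^{2(m-c)}$. Then
$$
\Phi(a)\equiv1+p^{m-c}\eta-p^m\xi\bmod p^{2(m-c)-1}.
$$
As $2(m-c)-1\geq m+1$, we obtain
$$
a^{-1}\vp_xa=\gamma'\vp_y,\qquad
\gamma'=a^{-1}\gamma\,\Phi(a)\equiv1\bmod p^{m+1},
$$
with $\gamma'\in H(R)$. Repeating this step and passing to the limit gives an
$\alpha\in H(R)$ with $\alpha\equiv1\bmod p^{m-c}$ and
$\alpha\vp_x=\vp_y\alpha$.

By Dieudonn\'e theory, $\alpha$ is a tensor-preserving isomorphism between
$A_{\bar x}[p^\infty]$ and $A_{\bar y}[p^\infty]$. So it defines a $k$-point $z$
above $\bar y$ of the Igusa variety of $x$. The point $y'=\iota_x(z)$ lies in
$\cC(x)$ and lifts $\bar y$. Its Hodge filtration in
$H^1_{\mathrm{cris}}(A_{\bar y}/R)$ is $\alpha(L_x)$, which is congruent to
$L_y$ modulo $p^{m-c}$. Since $p>2$, Grothendieck--Messing theory \cite{Me}
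gives $y'\equiv y\bmod p^{m-c}$.
\end{proof}

\section{Delta Closures}\label{last}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Small open sets cover $S$, so the condition is necessary by Theorem
\ref{upper}. Conversely, suppose that for each $m$ there is an $x_m\in\Sigma$
with $M_{x_m}\equiv M_y\bmod p^m$. By Proposition \ref{approx}, $y$ is a
$p$-adic limit of points $y_m\in\cC(x_m)$. Since $\cH(x_m)\subset\Sigma$,
Proposition \ref{lower} gives $y_m\in\dcl{\Sigma}$. As $\delta$-functions are
$p$-adically continuous, $y\in\dcl{\Sigma}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{orbit}]
All points of $\cH(x)$ have filtered crystal isomorphic to $M_x$. So the result
follows from Theorem \ref{main} and Lemma \ref{closed}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{special}]
The special points form a union of Hecke orbits, and $\delta$-closure commutes
with finite unions. By Theorem \ref{main} and Lemma \ref{closed}, it suffices to
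show that their filtered crystals lie in finitely many isomorphism classes.

Let $\rho_x:\Gal(\overline K/K)\to\cG(\Z_p)$ be the representation on the Tate
module of $A_x$. By Tate's full faithfulness theorem \cite{Ta} and (S1), its
$\cG(\Z_p)$-conjugacy class determines $M_x$. So we count these classes. We use
that a crystalline representation of $\Gal(\overline K/K)$ with all Hodge--Tate
weights zero is unramified, and hence trivial.

Let $x$ be special. The Galois group acts trivially on the prime-to-$p$ torsion
of $A_x$, so all geometric endomorphisms of $A_x$ are defined over $K$. Since
$A_x$ has complex multiplication, the Zariski closure of the image of $\rho_x$
is of multiplicative type. It is connected, because a crystalline representation
with finite image is trivial. So it lies in a maximal torus of $G_{\Q_p}$.

There are finitely many $G(\Q_p)$-conjugacy classes of maximal tori. A
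crystalline homomorphism into a given torus is determined by its Hodge--Tate
cocharacter, as one sees by taking the quotient of two of them. That cocharacter
has weights $0$ and $1$ in a faithful representation, which leaves finitely many
choices. Hence the $\rho_x$ lie in finitely many $G(\Q_p)$-conjugacy classes.

Fix one such $\rho$. Its image is Zariski dense in a torus, so it contains an
element $t$ on which the distinct weights of that torus in the Tate module take
distinct values. Then $t$ and $\rho$ have the same centralizer, so a conjugate
$a\rho a^{-1}$ is determined by $ata^{-1}$. Since $t$ is semisimple, its
$G(\Q_p)$-conjugacy class is closed. The intersection of this class with
$\cG(\Z_p)$ is therefore compact, and the $\cG(\Z_p)$-orbits in it are open. So
there are finitely many of them.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{curve}]
The group $A_y[p]$ determines whether $y$ is ordinary. If it is, then
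$A_y[p^m]$ is the extension of $\Z/p^m$ by $\mu_{p^m}$ with Kummer class $q(y)$.
Its isomorphism class is thus given by $\log q(y)\in pR/p^{m+1}R$ up to
$\Z_p^\times$. This gives (1). An isogeny multiplies $\log q$ by an element of
$\Q_p^\times$, and every element of $\Q_p^\times\log q(x)\cap pR$ occurs, up to
$\Z_p^\times$, in the isogeny class of $x$. The $p$-adic closure of this set is
$\Q_p\log q(x)\cap pR$. Now (2) follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{finite}]
By \eqref{adj} and Proposition \ref{lower}, the lifts of $\Ig$ define a morphism
$\Ig\to J^mS_k$ whose image on $k$-points is the image of $\cC(x)$. Let $Z$ be
the closure of its image. By Lemma \ref{dense}, the image of $\cH(x)$ is dense
in $Z$. It remains to show that every $k$-point of $Z$ comes from $\Ig(k)$.

Let $y\in S(R)$ lift such a point. On a small open $U$, the first $m$ Witt
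coordinates of $(u,s)$ define a morphism $J^mU_k\to\bY_m$. The orbit of $M_x$ is
closed by Lemma \ref{closed}, so $M_y\equiv M_x\bmod p^m$. In particular
$A_{\bar y}[p^m]\simeq A_{\bar x}[p^m]$. By \cite{NV}, the Newton polygon of a
$p$-divisible group over $k$ of dimension and codimension $g$ is determined by
its $p^{\lceil g/2\rceil}$-torsion. So $\bar x$ and $\bar y$ have the same
Newton polygon.

Now $\bar y$ lies in the closure of $C$, so its Newton point for $G$ is at most
that of $\bar x$ in the dominance order \cite{RR}. A strictly smaller Newton
point has a strictly smaller norm for any Weyl-invariant Euclidean norm. The
sum of the squares of the slopes is the square of such a norm. Hence $\bar y$
lies in the Newton stratum of $\bar x$, and $\bar y\in C$ by (I1).

Finally, $\Ig\to C$ is integral and $J^mS_k\to S_k$ is separated. So the image
of $\Ig$ is closed in the preimage of $C$, and it contains our point. Any point
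of $\Ig$ above it lies over $\bar y$ and is therefore a $k$-point.
\end{proof}

\end{document}
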